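\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{nc}{Necessary Condition}

\title{Partial Visibility Graphs of Pseudo-Polygons:\\
A Characterization and the Complexity of Recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibson, Krohn and Wang characterized the visibility graphs of pseudo-polygons by five conditions on an assignment of blockers to all invisible pairs. We give a characterization that applies to the visibility graph of any subset of the vertices, given with its cyclic order. It has two consistency conditions, and the only choices it leaves are binary choices on 4-cycles. We then show that recognition takes polynomial time for graphs of clique number at most three and is NP-complete for clique number four. Unless $\mathrm{P}=\mathrm{NP}$, this refutes the conjecture of Davies, Krawczyk, McCarty and Walczak that ordered curve pseudo-visibility graphs can be recognized in polynomial time.
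\end{abstract}

\section{Introduction}
Many guarding problems are instances of set cover in which the sets are defined by visibility inside a polygon. An algorithm can do better on them than on general set cover only by using restrictions that the geometry places on who sees whom. Often the guards and the targets are just a few selected points of the boundary. We would therefore like to know which visibility patterns can occur among such points, and how hard it is to tell.

\medskip
\noindent\textbf{Visibility Graphs.} Two vertices of a simple polygon are adjacent in its \emph{visibility graph} when the segment between them avoids the exterior. The characterization problem asks for a combinatorial description of these graphs, and the recognition problem asks for an algorithm that identifies them. As is customary, we take the cyclic order of the vertices along the boundary to be part of the input. Ghosh \cite{Ghosh} gave four necessary conditions, and Streinu \cite{Streinu} showed that they are not sufficient. Abello and Kumar \cite{AK} gave necessary conditions from which an oriented matroid can be constructed.

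\medskip
\noindent\textbf{Pseudo-polygons.} An \emph{arrangement of pseudo-lines} is a finite family of simple unbounded curves, each separating the plane, any two of which meet exactly once and cross there. Take at least three points and an arrangement in which every two points $u,v$ lie on a pseudo-line $L_{u,v}$ containing no third point. The part of $L_{u,v}$ between $u$ and $v$ is the \emph{segment} $uv$. A \emph{pseudo-polygon} is a closed region bounded by a simple cycle of segments through all the points. Two vertices \emph{see} each other if their segment lies in the region.

O'Rourke and Streinu \cite{OS} characterized the vertex-edge visibility graphs of pseudo-polygons. Building on this, Gibson, Krohn and Wang \cite{GKW} proved that a graph with a given Hamiltonian cycle is the visibility graph of a pseudo-polygon with that boundary exactly when candidate blockers can be assigned to its invisible pairs subject to five conditions. For the same setting, Ameer, Gibson-Lopez, Krohn and Wang \cite{AGKW} later found another characterization and a polynomial-time recognition algorithm.

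\medskip
\noindent\textbf{Partial Visibility Graphs.} These results require every vertex of the pseudo-polygon to be present. Call a cyclically ordered graph \emph{realizable} if it is the visibility graph of some subset of the vertices of a pseudo-polygon, in boundary order. Davies, Krawczyk, McCarty and Walczak \cite[Section 2]{DKMW} showed that these are the \emph{ordered curve pseudo-visibility graphs}, in which the vertices lie on an arbitrary Jordan curve. They found two families of obstructions and posed the problem of characterizing the class by obstructions. They also conjectured that it can be recognized in polynomial time \cite[Conjecture 1.7]{DKMW}.

\medskip
\noindent\textbf{Our Results.} We characterize the realizable graphs by three conditions on the set of reflex angles (Theorem~\ref{thm:main}). This removes the Hamiltonian cycle from the theorem of \cite{GKW}. We then show that choices need to be made only on 4-cycles, where one of two angles is declared reflex, and that only two of the conditions must be checked for these choices (Theorem~\ref{thm:diamonds}). Corollary~\ref{cor:hamiltonian} states the outcome in the original setting of \cite{GKW}.

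The characterization determines the complexity of recognition. The problem reduces to 2-SAT when the graph has no $K_4$ (Theorem~\ref{thm:easy}), and it is NP-complete already for graphs with no $K_5$ (Theorem~\ref{thm:hard}). Thus the conjecture of \cite{DKMW} is false unless $\mathrm{P}=\mathrm{NP}$. Moreover, unless $\mathrm{NP}=\mathrm{coNP}$, no family of obstructions that can be verified in polynomial time characterizes the class. All of these statements concern pseudo-lines and a given cyclic order.

We construct pseudo-lines with an extension theorem of Arroyo, Bensmail and Richter \cite{ABR}. Our exposed gaps are the candidate gaps that Firman et al.\ \cite{Firman} used in a necessary condition for convex outside-obstacle representations. The main step of our sufficiency proof shows that all pairs having such a gap can be blocked at once, whatever is done with the other pairs.

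\section{Preliminaries}
Let $G=(V,E)$ be a graph whose vertices, at least three in number, are points on a circle. We write $[u,v]$ and $(u,v)$ for the closed and open counterclockwise arcs from $u$ to $v$. An expression such as $a\le u<w<v$ means that the points are met in this order within one counterclockwise turn, with equality allowed only at $\le$. The first point may be repeated at the end to close the turn. A cycle of $G$ is \emph{ordered} if it visits its vertices in circular order. The \emph{boundary cycle}, which $G$ need not contain, is the ordered cycle through all of $V$.

A \emph{gap} is an open arc between consecutive vertices. An edge $cd$ \emph{spans} a point $w$ in $[u,v]$ if $u\le c<w<d\le v$. A point of $(u,v)$ is \emph{exposed} in $[u,v]$ if no edge spans it in $[u,v]$, and a gap is exposed if its points are. A non-edge $uv$ is \emph{loose} if $[u,v]$ or $[v,u]$ has an exposed gap. Otherwise it is \emph{tight}. If $G$ contains the boundary cycle, then every non-edge is tight.

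An \emph{angle} at $x$ is a triple $(a,x,b)$ with $a<x<b$ and $ax,xb\in E$. It \emph{contains} the angle $(a',x,b')$ if $x<b\le b'<a'\le a$. The two angles are \emph{separable} if $x<b<a\le b'<a'$, or if this holds with their roles exchanged. A \emph{marking} is a set of angles such that every angle containing a marked angle is marked. The marking \emph{generated} by a set of angles consists of all angles that contain one of them.

Given a marking, a \emph{chain} from $p_0$ to $p_{k+1}$ is a path $p_0<p_1<\dots<p_{k+1}$ of $G$ in which $(p_{i-1},p_i,p_{i+1})$ is marked for $1\le i\le k$. We allow $k=0$, so an edge is a chain in both directions. For vertices $u,v$, the chain \emph{hides} the arc $[u,v]$ if
\[
p_0\le u<p_i<v\le p_{k+1}\quad\text{for some } i.
\]
The pair $uv$ is \emph{hidden} if some chain hides $[u,v]$ or $[v,u]$. All of these notions are preserved by reflecting the circle.

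We now recall the tools that we use. A \emph{string} is a simple arc in the plane. A finite set of strings is in \emph{general position} if any two share finitely many points, each of which is a crossing or an end of one of the two. Taking the ends and crossings as vertices gives a plane graph. A vertex $x$ of a cycle $C$ of this graph is a \emph{rainbow} of $C$ if the edges at $x$ that lie in the closed disk bounded by $C$ belong to distinct strings.

\begin{theorem}[{\cite[Theorem 1.1]{ABR}}]\label{thm:abr}
A finite set of strings in general position extends to an arrangement of pseudo-lines, with a different pseudo-line for each string, if and only if every cycle of its plane graph has at least three rainbows.
\end{theorem}

We also use Levi's lemma \cite{Levi}: if two points do not lie on a common pseudo-line of an arrangement, then a pseudo-line through both can be added. Finally, we need the designated blockers of Gibson, Krohn and Wang.

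\begin{lemma}[{\cite[Lemma 3]{GKW}}]\label{lem:blocker}
Suppose a vertex $u$ of a pseudo-polygon $P$ does not see a vertex $v$. Then $u$ sees a vertex $x$, the \emph{blocker} from $u$ to $v$, such that the continuation of $ux$ beyond $x$ runs through the interior of $P$ to a boundary point $t$ with $u<x<v<t$ or $u<t<v<x$. In the visibility graph of $P$, the vertex $x$ is exposed in whichever of $[u,v]$ and $[v,u]$ contains it.
\end{lemma}

Suppose that $G$ is realized in a pseudo-polygon $P$. We identify the circle with the boundary of $P$ and the edges of $G$ with their segments. An edge that is not a side of $P$ meets the boundary only at its ends. The edges at a vertex leave it in the order of their other ends.

The \emph{sector} of $(a,x,b)$ is the closed wedge at $x$ between $xb$ and $xa$ that lies in $P$. The angle is \emph{reflex} if both halves of some pseudo-line through $x$ start in its sector. In that case $L_{a,x}$ has the same property, because it equals that pseudo-line or crosses it at $x$. Hence adding pseudo-lines to the arrangement does not change which angles are reflex. The reflex angles form a marking, and the next lemma describes its chains.

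\begin{lemma}\label{lem:key}
Let $G$ be realized in $P$, mark the reflex angles, and let $uv$ be a tight non-edge. Up to reflection, $G$ has a chain $x_0,\dots,x_{k+1}$ with $k\ge1$ and
\[
u=x_0<x_1<\dots<x_k<v\le x_{k+1},
\]
where $x_1,\dots,x_k$ are exposed in $[u,v]$, and $x_{k+1}$ either equals $v$ or is exposed in $[v,u]$.
\end{lemma}

\begin{proof}
We first work in the visibility graph of all of $P$. Let $x_1$ be the blocker from $x_0=u$ to $v$, and reflect so that $x_1\in(u,v)$. Suppose $x_i$ is the blocker from $x_{i-1}$ to $v$, and its continuation ends at $t_i$ with $x_{i-1}<x_i<v<t_i$. Let $x_{i+1}$ be $v$ if $x_i$ sees $v$, and the blocker from $x_i$ to $v$ otherwise.

We claim that $x_{i+1}\in(x_i,t_i)$. This is clear if $x_{i+1}=v$. Otherwise the piece of pseudo-line from $x_i$ through $x_{i+1}$ to $t_{i+1}$ lies in $P$ and meets the piece from $x_i$ to $t_i$ only at $x_i$. So $x_{i+1}$ and $t_{i+1}$ are both in $(x_i,t_i)$ or both in $(t_i,x_i)$. The arc between them that avoids $x_i$ contains $v$, so the first alternative holds. This proves the claim, and it follows that $(x_{i-1},x_i,x_{i+1})$ is reflex.

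Continue until the first $k$ with $x_{k+1}\notin(x_k,v)$. Each of $x_1,\dots,x_k$ is exposed in $[u,v]$. Indeed $x_1$ is, and for $i\ge2$ an edge spanning $x_i$ would either span it in $[x_{i-1},v]$ or span $x_{i-1}$ too. Suppose $x_{k+1}\ne v$. By the claim, $x_{k+1}\in(v,x_{k-1})$. If $k\ge2$, the edge $x_{k+1}x_k$ does not span $x_{k-1}$ in $[u,v]$. Hence $x_{k+1}\in(v,u)$ in all cases. This vertex is exposed in $[v,x_k]$, and therefore in $[v,u]$.

Finally, all the $x_i$ belong to $V$. Otherwise the gap of $G$ containing one of them would be exposed, and $uv$ would be loose.
\end{proof}

\section{Necessary Conditions}
We state three conditions on a marking. In each proof, $G$ is realized in a pseudo-polygon $P$ and the marked angles are the reflex ones.

The first condition says that a vertex has no room for two reflex angles side by side. It is the counterpart of the condition on separable invisible pairs in \cite{Ghosh,GKW}.

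\begin{nc}\label{nc:separable}
No two marked angles are separable.
\end{nc}

\begin{proof}
The sectors of two separable angles share at most one bounding segment. If each contained both halves of a pseudo-line, then these two pseudo-lines would be distinct and would meet without crossing.
\end{proof}

A chain behaves like a shortest path. If it hides $[u,v]$, then the shortest path between $u$ and $v$ should bend in $(u,v)$, which a chain from $v$ to $u$ does not do.

\begin{nc}\label{nc:chains}
If a chain hides $[u,v]$, then there is no chain from $v$ to $u$. In particular, no edge is hidden.
\end{nc}

\begin{proof}
Two edges that cross in $P$ do so once, so their ends alternate along the boundary. Hence every chain is a simple arc. Let $A$ be a chain from $a$ to $b$ through a vertex $w$ with $a\le u<w<v\le b$, and let $B$ be a chain from $v$ to $u$. Then $B$ avoids $w$. By the order of these points on the boundary of the disk $P$, it meets both parts into which $w$ divides $A$.

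Walk from $w$ along $A$ in the two directions, and let $s$ and $t$ be the first points of $B$ reached. The parts of $A$ and $B$ between $s$ and $t$ form a simple closed curve $C$, whose disk lies in $P$. Take long bounded pieces of all the pseudo-lines as strings. At each point other than $s$ and $t$, the curve $C$ follows one pseudo-line or has a reflex angle. So $C$ has at most two rainbows, contrary to Theorem~\ref{thm:abr}.
\end{proof}

The last condition is the only one that forces angles to be marked. It places no demand on loose non-edges.

\begin{nc}\label{nc:tight}
Every tight non-edge is hidden.
\end{nc}

\begin{proof}
The chain given by Lemma~\ref{lem:key} hides it.
\end{proof}

\section{Proving the Conditions are Sufficient}
Fix a marking $R$ that satisfies Necessary Conditions \ref{nc:separable} and \ref{nc:chains}. We add new vertices to block the loose non-edges, close up the boundary, and apply Theorem~\ref{thm:abr}. In this section every edge is drawn as a straight chord of the circle.

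\medskip
\noindent\textbf{Detours.} For each loose non-edge that is not hidden, choose one of its arcs $[u,v]$ that has an exposed gap. If both arcs do, choose one with the fewest vertices. Let $g$ be the first exposed gap met when walking from $u$ to $v$. We say that the triple $(u,g,v)$ \emph{covers} every pair $cd$ with $u\le c<g<d\le v$.

Process the triples in nonincreasing order of the number of vertices in their arcs. Keep a triple unless its pair is covered by one already kept. Then \emph{no kept triple covers the pair of another}. Indeed, if $(u,g,v)$ covers another pair $cd$, then $g$ is exposed in the proper subarc $[c,d]$. So the triple of $cd$ is processed later, and it is discarded if $(u,g,v)$ was kept.

For each kept triple $(u,g,v)$, put a new vertex $z$ in $g$ and add the path $u,z,v$, which we call a \emph{detour}. We must specify the order of the new vertices within a gap. Let $(u,g,v)$ and $(u',g,v')$ be kept, and order $V$ linearly by walking counterclockwise from $g$. Neither arc contains the other, so we may name the triples so that $v$ precedes $v'$ and $u$ precedes $u'$. We then place $z'$ before $z$.

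\begin{lemma}\label{lem:detours}
Two detours have at most one point in common.
\end{lemma}

\begin{proof}
Let the detours be $D=u,z,v$ and $D'=u',z',v'$. Suppose first that $z,z'$ lie in the same gap of $G$, named as above. If $z'<z<v<v'<u<u'$, then only $zu$ and $z'v'$ meet. Otherwise $z'<z<v<u\le v'<u'$, and the only possible common point is $u=v'$.

Now let $z,z'$ lie in different gaps, and suppose there are two common points. If $z'\in(v,u)$, then a chord from $z'$ meets $D$ at most once, and only if it ends in $[u,v]$. Hence $z'<u\le v'<u'\le v$, so $D'$ covers $uv$, which is impossible. Thus $z'\in(u,v)$.

Suppose $z'\in(u,z)$. Since $z$ is in the first exposed gap, $G$ has an edge $cd$ with $u\le c<z'<d<z$. Since $z'$ is exposed in $[u',v']$, we have $v'\in(z',d)$ or $u'\in(c,z')$. In the first case we use $z\in(u',v')$, which holds by the previous paragraph with the roles exchanged. It gives $z'<v'<u'<z$, so all of $D'$ has its vertices in $(u,z)$ and misses $D$. In the second case $u'z'$ misses $D$, so $z'v'$ meets $D$ twice. Then $v'\in(z,v]$, and $D$ covers $u'v'$. Both cases are impossible.

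Therefore $z'\in(z,v)$, and likewise $z\in(z',v')$. The vertices of $D$ now lie in $(z',z]$ and those of $D'$ in $(z,z']$. So the detours are disjoint, a contradiction.
\end{proof}

\noindent\textbf{Padding and Strings.} Whenever two consecutive vertices of the enlarged graph are not adjacent, put a \emph{padding vertex} between them and join it to both. The resulting graph $H$ contains its boundary cycle. Call an angle of $H$ \emph{basic} if it belongs to $R$ or is the angle $(u,z,v)$ of a detour.

Let $\Sigma$ consist of the chords of $H$ and one short string for each basic angle $(a,x,b)$ that contains no other basic angle. This string is made of two tiny segments from $x$ that lie strictly inside the angle, one very close to $xa$ and one very close to $xb$. Two such angles at $x$ are neither nested nor separable. They can therefore be named so that $x<b<b'<a<a'$, and their short strings cross at $x$. So $\Sigma$ is in general position.

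No cycle uses an edge of a short string. A crossing of chords is a rainbow of a cycle exactly when the interior angle there is less than $\pi$. A vertex of $H$ is a rainbow exactly when the angle of the cycle there contains no basic angle.

\begin{lemma}\label{lem:rainbows}
Every cycle in the plane graph of $\Sigma$ has at least three rainbows.
\end{lemma}

\begin{proof}
Suppose not, and let $C$ be a cycle of least area among those with at most two rainbows. Regard $C$ as a straight-line polygon, and let $x$ be a corner that is not a rainbow. We claim that $x$ is a vertex of $H$ at which $C$ has a basic angle.

Otherwise $x$ is a crossing with interior angle greater than $\pi$, or its angle properly contains a basic angle. In both cases some chord enters the interior of $C$ at $x$ in such a way that one of the two new angles still contains both halves of a string. In the first case we prolong a side of $C$, and in the second we use an edge of the basic angle. Follow this chord until it first meets $C$ again. This splits $C$ into two cycles of smaller area. Together they have at most $2+1+2$ rainbows: those of $C$, one at $x$, and two at the other end of the cut. So one of them has at most two, a contradiction.

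In particular, $C$ is convex. Choose two corners $s,t$ that include all its rainbows. Follow $C$ counterclockwise from $s$ to $t$, and extend the first and last sides to whole chords. This gives a walk $A=p_0,\dots,p_{k+1}$ of $H$, where $p_1,\dots,p_k$ are the corners strictly between $s$ and $t$. The part from $t$ to $s$ gives a walk $B=q_0,\dots,q_{l+1}$ in the same way. We have $k+l\ge1$, and all angles of both walks are basic. An edge of a detour lies in just one basic angle, and a padding edge lies in none. So each walk lies in $G$, or lies in one detour, or is a single padding edge.

We claim that
\begin{equation}\label{eq:lens}
p_0\le q_{l+1}<p_1<\dots<p_k<q_0\le p_{k+1}<q_1<\dots<q_l<p_0,
\end{equation}
where an empty list is omitted. If $k,l\ge1$, this follows from the left turns of $C$ at $s$ and $t$. Otherwise we may assume $l=0$. Then $q_1<p_1<\dots<p_k<q_0$, and $p_0,p_{k+1}\in[q_0,q_1]$. So (\ref{eq:lens}) can fail only if $p_1<\dots<p_k<p_0\le p_{k+1}$. This requires $k\ge2$, so $A$ lies in $G$. But then the chain $p_1,\dots,p_{k+1}$ hides the edge $p_1p_0$, contrary to Necessary Condition~\ref{nc:chains}. This proves (\ref{eq:lens}). There are four cases.

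\textbf{Case 1:} Both walks lie in $G$. By (\ref{eq:lens}) they are chains that violate Necessary Condition~\ref{nc:chains}.

\textbf{Case 2:} One walk, say $B$, is a padding edge. Its ends are consecutive vertices of $H$, and $p_1\in(q_1,q_0)$, so $(q_0,q_1)$ contains no vertex. By (\ref{eq:lens}), $A$ has the same ends as $B$. This is impossible, because a padding vertex occurs in no basic angle.

\textbf{Case 3:} Both walks lie in detours. They share $s$ and $t$, so by Lemma~\ref{lem:detours} they lie in the same detour. But a detour contains no cycle.

\textbf{Case 4:} One walk, say $A$, lies in a detour $u,z,v$, and $B$ is a chain of $G$. We show that $B$ hides $uv$, which contradicts the choice of the detours. Recall that no edge of $G$ spans $z$ in $[u,v]$.

If $A$ is the whole detour, then $u\le q_{l+1}<z<q_0\le v$. So $l\ge1$, and $B$ hides $[v,u]$. If $A=u,z$, then $l\ge1$ and $u\le q_{l+1}<q_0<z<q_1<u$. The edge $q_0q_1$ forces $q_1\in(v,u)$, so $B$ hides $[v,u]$. If $A=z,u$, then $l\ge1$ and $q_0\le u<q_l<z<q_{l+1}$. The edge $q_lq_{l+1}$ forces $v\in(z,q_{l+1})$, so $B$ hides $[u,v]$. The two cases for the edge $zv$ are mirror images of these.
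\end{proof}

\begin{lemma}\label{lem:construct}
If a marking of $G$ satisfies Necessary Conditions \ref{nc:separable} and \ref{nc:chains}, then some pseudo-polygon has $V$ among its vertices, in the given order, and makes every edge of $G$ visible and every loose or hidden non-edge invisible. If $G$ contains the boundary cycle, then no other vertices are needed.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rainbows} and Theorem~\ref{thm:abr}, $\Sigma$ extends to an arrangement. If a pseudo-line passes through a vertex of $H$ that is not on its string, move it off that vertex within a small disk. For each non-adjacent pair of $H$ in turn, add a pseudo-line through it by Levi's lemma, and move that pseudo-line off all other vertices. Then delete the pseudo-lines of the short strings.

The boundary cycle of $H$ now bounds a pseudo-polygon $P$ in which all edges of $H$ are visible. The deleted pseudo-lines show that all basic angles are reflex. Each hidden or loose non-edge of $G$ is hidden by a chain of $G$ or covered by a detour, and these paths have reflex angles. So the pair is invisible, by Necessary Condition~\ref{nc:chains} applied to the visibility graph of $P$. If $G$ contains the boundary cycle, then $H=G$.
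\end{proof}

Under Necessary Condition~\ref{nc:tight}, every non-edge is loose or hidden. We have thus proved the characterization.

\begin{theorem}\label{thm:main}
A cyclically ordered graph $G$ is realizable if and only if it has a marking that satisfies Necessary Conditions \ref{nc:separable}--\ref{nc:tight}. If $G$ contains the boundary cycle, then such a marking exists if and only if $G$ is the visibility graph of a pseudo-polygon with that boundary.
\end{theorem}

The conditions can be checked in polynomial time. The chains from $a$ to $b$ are paths in an acyclic digraph whose nodes are the edges inside $[a,b]$ and whose arcs are the marked angles. So a reachability test decides whether such a chain exists and whether one passes through a given vertex. In particular, recognition is in NP.

\section{Reducing the Choices to Diamonds}
We next show that most of the marking need not be chosen. A \emph{hole} is a chordless ordered cycle of length at least four. Realizable graphs have no holes \cite[Section 3]{DKMW}. In a graph with no holes, every ordered cycle can be triangulated by its chords.

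A tight non-edge $uv$ is \emph{one-sided} if one of its arcs, say $[v,u]$, has no exposed point. Its \emph{forced path} is the sequence consisting of $u$, the exposed vertices of $[u,v]$ in order, and $v$. We call $G$ \emph{admissible} if it has no hole and every forced path is a path of $G$. This can be tested in polynomial time. To detect holes, we look for an edge $uv$ such that the shortest increasing path from $u$ to $v$ in $[u,v]$, other than the edge itself, exists and has at least three edges.

A \emph{diamond} is an ordered 4-cycle $u<x<v<y$ in which $uv$ is a non-edge. Its \emph{two angles} are $(u,x,v)$ and $(v,y,u)$. No point other than $x$ can be exposed in $[u,v]$, and none other than $y$ in $[v,u]$. The diamond is \emph{free} if both of these are exposed. Otherwise $uv$ is one-sided. A \emph{choice} picks one of the two angles of each free diamond. Its marking is generated by the picked angles and the angles of the forced paths. In an admissible graph, this marking hides every one-sided pair and the non-edge of every diamond.

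\begin{lemma}\label{lem:hidden}
Suppose no edge is hidden. Let a chain $Z$ hide $[u,v]$, and let $w$ be a vertex of $Z$ in $(u,v)$. Then $w$ is exposed in $[u,v]$. If $c\in[u,w)$ is adjacent to $w$, then $Z$ has no vertex in $(c,w)$, and similarly for a neighbor in $(w,v]$. Consequently, if the non-edge of a diamond is hidden, then one of its two angles is marked.
\end{lemma}

\begin{proof}
An edge spanning $w$ would be hidden by $Z$. So would $cw$, if $Z$ had a vertex in $(c,w)$. If $Z$ hides the arc $[u,v]$ of a diamond $u<x<v<y$, then it follows that $x$ is on $Z$ and that $(u,x,v)$ contains the angle of $Z$ at $x$.
\end{proof}

\begin{theorem}\label{thm:diamonds}
A cyclically ordered graph is realizable if and only if it is admissible and the marking of some choice satisfies Necessary Conditions \ref{nc:separable} and \ref{nc:chains}.
\end{theorem}

\begin{proof}
Suppose $G$ is realized, and mark the reflex angles. If $uv$ is tight and $[v,u]$ has no exposed point, then the chain of Lemma~\ref{lem:key} runs from $u$ to $v$ through exposed vertices of $[u,v]$. Its edges span all other points of $(u,v)$, so it is the forced path. Thus $G$ is admissible and all forced angles are reflex. By Lemma~\ref{lem:hidden} we can pick a reflex angle in each diamond. The first two conditions remain true when a marking is made smaller.

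Conversely, apply Lemma~\ref{lem:construct} to the marking of the choice. Let $G'\supseteq G$ be the visibility graph that it gives on $V$. Suppose that $uv$ is an \emph{extra} edge, that is, an edge of $G'$ but not of $G$. Then $uv$ is tight and not hidden in $G$.

We first find an ordered cycle of $G$ through $u$ and $v$. List $u$, $v$ and the exposed vertices of their two arcs in circular order. Let $c,d$ be consecutive in the list, say $u\le c<d\le v$, and suppose $cd\notin E$. No edge spans $c$ or $d$ in $[u,v]$. Hence $[c,d]$ has no exposed point and $[d,c]$ has no exposed gap, so there is a forced path from $d$ to $c$. It has no vertex in $(v,u)$, since $uv$ is not hidden. So one of its edges joins $[d,v]$ to $[u,c]$. This edge is not $cd$, so it spans $c$ or $d$ in $[u,v]$, a contradiction. The list is therefore an ordered cycle.

Now take a shortest ordered cycle $C$ of $G$ that has an extra chord. Any extra chord divides $C$ into two paths, and by minimality neither path has a chord in $G$. Either path forms an ordered cycle of $G'$ with the extra chord. A triangulation of this cycle in $G'$ has a triangle with two sides on the path, and its third side is extra.

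We may therefore assume that one of the two paths is $u,x,v$. All chords of $C$ in $G$ are then incident with $x$. Since $C$ can be triangulated in $G$, the vertex $x$ is adjacent to all the rest of $C$. The other path has consecutive vertices $a,y,b$ with $ab$ extra. But $x,a,y,b$ is a diamond, so $ab$ is hidden and is not an edge of $G'$. This contradiction shows that $G'=G$.
\end{proof}

In the sufficiency proof, forced paths served only to find an ordered cycle and to handle diamonds that are not free. If the boundary cycle is present and we pick an angle in every diamond, the same proof gives the following.

\begin{corollary}\label{cor:hamiltonian}
A graph with a given Hamiltonian cycle is the visibility graph of a pseudo-polygon with that boundary if and only if it has no hole and one of the two angles of each diamond can be picked so that the marking they generate satisfies Necessary Conditions \ref{nc:separable} and \ref{nc:chains}.
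\end{corollary}

In general, several picked angles can be inconsistent although every two of them are consistent. We show that this requires a $K_4$. Call a set of angles \emph{consistent} if, together with the forced angles, it generates a marking that satisfies Necessary Conditions \ref{nc:separable} and \ref{nc:chains}.

\begin{lemma}\label{lem:binary}
Let $G$ be admissible with no $K_4$, and fix a choice. If every set of at most two picked angles is consistent, then so is the set of all picked angles.
\end{lemma}

\begin{proof}
Use the marking of the whole choice, and call the picked and forced angles \emph{generators}. Two separable marked angles would contain two separable generators, so Necessary Condition~\ref{nc:separable} holds.

We first show that no edge is hidden. Otherwise take a chain $p_0,\dots,p_{k+1}$ that hides an edge $cd$, with $k$ least over all such chains and edges. Then $p_0\le c<p_1$ and $p_k<d\le p_{k+1}$. Let $1<i<k$, and let $(a,p_i,b)$ be a generator contained in the angle of the chain at $p_i$. If $a$ is in $[p_0,p_{i-1})$ or $(p_{i+1},p_{k+1}]$, then a proper subchain hides the edge $ap_i$. If $a\in(p_{k+1},p_0)$, then the shorter chain $a,p_i,\dots,p_{k+1}$ hides $cd$. So $a=p_{i-1}$, and similarly $b=p_{i+1}$.

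Suppose this generator is picked, and let $y$ be the fourth vertex of its diamond. If $y$ is in $[p_0,p_{i-1})$ or $(p_{i+1},p_{k+1}]$, then a proper subchain hides the edge $yp_{i+1}$ or $p_{i-1}y$. Otherwise $dc$ spans $y$ in $[p_{i+1},p_{i-1}]$, although the diamond is free. So the generator is forced. The chain therefore needs at most two picked angles, at $p_1$ and $p_k$, contrary to the hypothesis. Thus no edge is hidden.

Now suppose that chains $A=p_0,\dots,p_{k+1}$ and $B=q_0,\dots,q_{l+1}$ violate Necessary Condition~\ref{nc:chains}, with $k+l$ least. Then $k,l\ge1$. No end of either chain can be dropped, so (\ref{eq:lens}) holds, and the roles of $A$ and $B$ are symmetric. The hypothesis excludes $k=l=1$, so we may assume $k\ge2$.

\textbf{Case 1:} $l=1$. Let $(a,q_1,b)$ be a generator contained in $(q_0,q_1,q_2)$. Then $q_0,q_1,b$ is a chain. If $b\in[p_1,p_k)$, it forms a smaller violation with $p_1,\dots,p_{k+1}$. If $b\in[p_k,q_0)$, it hides the edge $p_kp_{k+1}$. So $b\in[q_2,p_1)$, and similarly $a\in(p_k,q_0]$. We may thus replace $B$ by $a,q_1,b$ and assume that its angle is a generator.

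If this angle is picked, its diamond contains a path $q_2,y,q_0$ with $y\in(q_2,q_0)$. Since $k\ge2$, the chain $A$ hides one of these two edges. If the angle is forced, it lies on a forced path $Z$ from some $\alpha$ to some $\beta$, where $[\beta,\alpha]\subseteq[q_2,q_0]$ has no exposed point. By Lemma~\ref{lem:hidden}, no vertex of $A$ lies in $(\beta,\alpha)$. But $p_0\in(q_1,\beta]$ and $p_{k+1}\in[\alpha,q_1)$. So an edge of $A$ joins these two arcs, and $Z$ hides it. Either way we have a contradiction.

\textbf{Case 2:} $l\ge2$. We claim that no pair $p_iq_j$ with $1\le i\le k$ and $1\le j\le l$ is hidden. By symmetry, suppose a chain $Z$ hides $[p_i,q_j]$. Its vertices in $(p_i,q_j)$ are exposed. Each is therefore one of $p_{i+1},\dots,p_k,q_1,\dots,q_{j-1}$, or a common end $p_{k+1}=q_0$. After reflecting and exchanging $A$ and $B$ if necessary, one of them is on $A$. Let $p_h$ be the last such vertex, and let $b\in[q_1,p_i)$ be its successor on $Z$.

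By Lemma~\ref{lem:hidden}, the angle $(p_{h-1},p_h,b)$ is marked. Also $b\notin[p_0,p_i)$, since $A$ does not hide the edge $bp_h$. Hence $p_0,\dots,p_h,b$ is a chain. If $h\le k$, it forms a smaller violation with $q_1,\dots,q_{l+1}$. If $h=k+1$, then $b=q_1$, since $B$ does not hide the edge $q_0b$. Then $p_0,\dots,p_{k+1},q_1,\dots,q_l$ is a chain that hides the edge $q_lq_{l+1}$. This proves the claim.

If $p_{k+1}\ne q_0$, then $[p_k,q_1]$ has no exposed point and $[q_1,p_k]$ has no exposed gap. One-sided pairs are hidden, so $p_kq_1$ is an edge. Likewise $q_lp_1$ is an edge if $q_{l+1}\ne p_0$. So the internal vertices of $A$ and $B$, together with their common ends, form an ordered cycle. Triangulate it. No chord joins two vertices of the same chain, because it would be hidden. We can therefore delete the common ends and obtain a triangulation of $p_1,\dots,p_k,q_1,\dots,q_l$.

Each triangle has a side on $A$ or a side on $B$, and both kinds occur because $k,l\ge2$. Two neighboring triangles of different kinds form an ordered 4-cycle $p_i,p_{i+1},q_j,q_{j+1}$. Since $G$ has no $K_4$, this is a diamond. Its non-edge is hidden, contrary to the claim.
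\end{proof}

\begin{theorem}\label{thm:easy}
Realizability of cyclically ordered graphs with clique number at most three can be decided in polynomial time.
\end{theorem}

\begin{proof}
Test admissibility, and introduce a Boolean variable for each free diamond. For every inconsistent set of at most two picks, add a clause forbidding it. By Theorem~\ref{thm:diamonds} and Lemma~\ref{lem:binary}, the graph is realizable exactly when this 2-SAT formula is satisfiable.
\end{proof}

\section{Proving Recognition is NP-Complete}
We reduce from monotone satisfiability, in which each clause has only positive or only negative literals. This problem is well known to be NP-complete: in an arbitrary formula, replace $\neg X$ by a new variable $X'$ and add the clauses $X\vee X'$ and $\neg X\vee\neg X'$. Let the variables be $X_1,\dots,X_N$ and the clauses $C_1,\dots,C_m$, with the negative clauses listed first. Each clause will become a sequence of diamonds that must bend twice in a row at one of its literals.

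\medskip
\noindent\textbf{Stations.} Create a \emph{station} $S_{t,j}$ for $0\le t\le 2N+1$ and $1\le j\le m$, and call it \emph{inner} if $1\le t\le2N$. Let $\prec$ be the lexicographic order on $(t,j)$. Put the stations with even $t$ on the lower half of the circle and those with odd $t$ on the upper half, each from left to right in the order $\prec$. A station $S$ consists of two adjacent vertices, $\ell(S)$ on the left and $r(S)$ on the right. For $S=S_{t,j}$ write $S^\pm=S_{t\pm1,j}$. Add the following edges.
\begin{enumerate}
\item Join $S$ to $S^+$ by all possible edges except $\ell(S)r(S^+)$.
\item For $i<j$, join $S_{t,j}$ to $S_{t+1,i}$ by all four edges. We call these two stations \emph{linked}.
\end{enumerate}
The stations joined to a given station are consecutive on the opposite half. For an inner station $S$ they run from $S^-$ to $S^+$, and those strictly in between are linked to $S$.

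The stations $S$ and $S^+$ form a diamond. We call its angle at $r(S)$ the \emph{exit} of $S$, and its angle at $\ell(S^+)$ the \emph{entry} of $S^+$. Given a marking, an inner station is \emph{active} if its entry and exit are both marked. This means that the path
\[
W(S)=\ell(S^-),\ \ell(S),\ r(S),\ r(S^+)
\]
is a chain, where the path is read backwards if $S$ is an upper station.

\medskip
\noindent\textbf{Caps.} To \emph{cap} a vertex or a station, put two new vertices immediately to its left and right, and join them to each other and to nothing else. The \emph{literal stations} are the $S_{2h-1,j}$ with $X_h\in C_j$ and the $S_{2h,j}$ with $\neg X_h\in C_j$. Cap every other inner station. Also cap the vertices $r(S_{0,j})$ and $\ell(S_{2N+1,j})$ for every $j$.

This completes the graph $G$. It has $O(Nm)$ vertices. It is 4-colorable, since we can color a station vertex by its half of the circle and its side of the station. Because the negative clauses come first, two literal stations are linked exactly when they represent $X_h$ and $\neg X_h$ for some $h$.

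\begin{lemma}\label{lem:sound}
If $G$ is realizable, then the formula is satisfiable.
\end{lemma}

\begin{proof}
Take a marking that satisfies the three conditions. By Lemma~\ref{lem:hidden}, each diamond has a marked angle. The exit of $S_{0,j}$ and the entry of $S_{2N+1,j}$ are unmarked, since each would hide a cap. So the exit of $S_{2N,j}$ is marked, and for the least $t$ such that the exit of $S_{t,j}$ is marked, $S_{t,j}$ is active. An active station has no cap, because $W(S)$ would hide it. Thus every clause has an active literal station.

Suppose a lower station $S$ and an upper station $T$ are linked and both active. Then $T^-\prec S\prec T^+$, so $W(S)$ hides $[\ell(T^-),r(T^+)]$. But $W(T)$ is a chain from $r(T^+)$ to $\ell(T^-)$, contrary to Necessary Condition~\ref{nc:chains}. Hence the literals of the active stations can all be made true.
\end{proof}

\begin{lemma}\label{lem:complete}
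If the formula is satisfiable, then $G$ is realizable.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. For each $j$, select a station $S_{t_j,j}$ that represents a true literal. Mark the entries of $S_{t,j}$ for $1\le t\le t_j$ and the exits of $S_{t,j}$ for $t_j\le t\le 2N$. Each diamond on $S\cup S^+$ then has exactly one marked angle. The active stations are the selected ones, so none is capped and no two are linked.

The entry or exit of an inner station is formed by the two outermost edges at its vertex, so no other angle contains it. Thus we have a marking. Each vertex has at most one marked angle, and Necessary Condition~\ref{nc:separable} holds.

For Necessary Condition~\ref{nc:tight}, consider a non-edge $uv$. If $u$ belongs to a cap, then one of the two arcs avoids the only neighbor of $u$, and the gap next to $u$ is exposed in that arc. Suppose $u\in S$ and $v\in T$, where no edge joins the stations $S$ and $T$. Then one of the two arcs avoids all stations joined to $S$. In that arc, the gap separating $S$ and its cap, if any, from the next station is exposed. The only remaining non-edges are the pairs $\ell(S)r(S^+)$, and they are hidden.

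It remains to check Necessary Condition~\ref{nc:chains}. Two marked angles share an edge only if they are the entry and exit of one station. So a chain with an internal vertex is a subpath of $W(S)$ for some inner station $S$. Suppose that such a chain hides $[u,v]$ and that $B$ is a chain from $v$ to $u$. The argument is the same for both halves of the circle, so let $S$ be a lower station. Put
\[
I=[\ell(S^-),\ell(S)),\qquad J=(r(S),r(S^+)].
\]
Then $u\in I\cup\{\ell(S)\}$ and $v\in J\cup\{r(S)\}$, and they do not both belong to $S$. The entry of $S$ is marked if $u\in I$, and its exit is marked if $v\in J$.

\textbf{Case 1:} $B$ is an edge. The vertex $\ell(S)$ has no neighbor in $J$, and $r(S)$ has none in $I$. So $u\in I$, $v\in J$, and $S$ is active. A lower station to the left of $S$ is joined only to stations to the left of $S^+$. A lower station to the right of $S$ is joined only to stations to the right of $S^-$. Hence an edge between $I$ and $J$ can only be a cap of $S$, and $S$ has none.

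\textbf{Case 2:} $B$ has an internal vertex in a lower station $T$. Then $v\in\{\ell(T^-),\ell(T)\}$, which forces $S\prec T$. Also $u\in\{r(T),r(T^+)\}$, which forces $T\prec S$. This is impossible.

\textbf{Case 3:} $B$ has an internal vertex in an upper station $T$. Then $v\in\{r(T^+),r(T)\}$ and $u\in\{\ell(T),\ell(T^-)\}$, which gives $S^-\preceq T\preceq S^+$. If $T=S^+$, then $u=\ell(T^-)=\ell(S)$ and $v\in J$. So the entry of $S^+$ and the exit of $S$ are both marked, although they belong to one diamond. The case $T=S^-$ is symmetric. Otherwise $T$ is linked to $S$, and its vertices lie outside $I\cup J$. Then $u=\ell(T^-)\in I$ and $v=r(T^+)\in J$. So $S$ and $T$ are both active, which is again impossible.

All three conditions hold, and $G$ is realizable by Theorem~\ref{thm:main}.
\end{proof}

We observed after Theorem~\ref{thm:main} that recognition is in NP. Together with Lemmas \ref{lem:sound} and \ref{lem:complete}, this gives our final theorem. By Theorem~\ref{thm:easy}, its bound on the clique number is the best possible unless $\mathrm{P}=\mathrm{NP}$.

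\begin{theorem}\label{thm:hard}
It is NP-complete to decide whether a cyclically ordered graph is realizable, that is, whether it is an ordered curve pseudo-visibility graph. This holds even for 4-colorable graphs, and hence for graphs of clique number at most four.
\end{theorem}

\end{document}
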